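# Interpolation and quadrature on perturbed grids beyond the Kadec threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let each of $N$ equidistant points on the circle be moved by at most $\alpha$ times the spacing, where $0<\alpha<1/2$. We prove two conjectures of Austin and Trefethen about such grids: the Lebesgue constants of trigonometric interpolation are $O(N^{2\alpha})$, and the interpolatory quadrature rules converge for every continuous function. More generally, we find the exact order of the worst-case norm of the interpolation operator from $\ell_p$ to $L_q$ for all $1\le q\le p\le\infty$, including the critical cases, and the exact order of all $\ell_r$-norms of the quadrature weights. The proofs reduce the problem to estimates for Steklov averages in weighted spaces. They also give error bounds in terms of a semi-discrete modulus of smoothness.

## 1. Introduction

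Three facts about trigonometric interpolation at equidistant nodes are classical (see [16, Ch. X]). The Lebesgue constants grow logarithmically, the Marcinkiewicz–Zygmund (MZ) inequalities hold for $1<p<\infty$, and the associated trapezoidal rule converges for every Riemann integrable function. Measured data are often only approximately equidistant, and one wants to know how much of this survives a perturbation of the nodes (see [2, 14]).

Let $n\in\mathbb N$, $N=2n+1$, $h=2\pi/N$, and $0<\alpha<1/2$. An *$\alpha$-grid* is a system $\mathcal X=(x_k)_{k\in\mathbb Z}$ of the form
$$
x_k=(k+s_k)h,\qquad |s_k|\le\alpha,\qquad s_{k+N}=s_k .
$$
The interpolation polynomial of degree $n$ and the corresponding quadrature rule are
$$
L_{\mathcal X}f=\sum_{|k|\le n}f(x_k)l_k,\qquad
Q_{\mathcal X}f=\int_{-\pi}^{\pi}L_{\mathcal X}f=\sum_{|k|\le n}\lambda_kf(x_k),
$$
where $l_k$ are the fundamental polynomials. We put $\|f\|_{\ell_p(\mathcal X)}=(h\sum_{|k|\le n}|f(x_k)|^p)^{1/p}$, with the usual change for $p=\infty$. Let $\Lambda_N(\alpha;p,q)$ be the least constant such that
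$$
\|L_{\mathcal X}f\|_q\le \Lambda_N(\alpha;p,q)\,\|f\|_{\ell_p(\mathcal X)}
$$
for all $f$ and all $\alpha$-grids. Thus $\Lambda_N(\alpha;\infty,\infty)$ is the largest Lebesgue constant.

Small perturbations are well understood. Chui and Zhong [4] described the interpolating MZ families by a Muckenhoupt condition. Marzo and Seip [13] proved an analogue of Kadec's $1/4$-theorem: for $1<p<\infty$,
$$
\sup_N\Lambda_N(\alpha;p,p)<\infty\iff 2\alpha<\min(1/p,1/p'). \tag{1.1}
$$
Yu and Townsend [15] showed that $Q_{\mathcal X}f\to\int f$ for every continuous $f$ if $\alpha<1/4$. For larger $\alpha$ their method needs oversampling. Indeed, when $\alpha\ge1/4$, no exponent $p$ satisfies (1.1).

For the whole range $\alpha<1/2$, Austin and Trefethen [2] proved that
$$
\Lambda_N(\alpha;\infty,\infty)\le C\,\frac{N^{4\alpha}-1}{\alpha(1-2\alpha)} . \tag{1.2}
$$
Hence both processes converge for functions with more than $4\alpha$ derivatives. Numerical experiments led to the following conjectures in [1, 2].

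* **(C1)** The exponent $4\alpha$ in (1.2) can be replaced by $2\alpha$.
* **(C2)** For every $\alpha<1/2$, the sums $\sum|\lambda_k|$ are uniformly bounded. Equivalently, the quadrature rules converge for every continuous function.
* **(C3)** If $1/4<\alpha<1/2$, then $\Lambda_N(\alpha;2,2)=O(N^{4\alpha-1})$.

The preprint [3] gives (C3) up to a logarithmic factor. We know of no earlier proof of (C1), or of (C2) for $\alpha\ge1/4$.

We prove all three conjectures as parts of a more general result. For $1\le r\le\infty$ and $R\ge1$, set
$$
\gamma_r(R)=\begin{cases}1,&2\alpha<1/r,\\ (1+\log R)^{1/r},&2\alpha=1/r,\\ R^{2\alpha-1/r},&2\alpha>1/r.\end{cases}
$$
Theorem 3.2 states that
$$
\Lambda_N(\alpha;p,q)\asymp\gamma_q(N)\gamma_{p'}(N),\qquad 1\le q\le p\le\infty,
$$
unless $p=q$ and $2\alpha=\min(1/p,1/p')$, when the order is $\log N$. So the threshold $1/4$ disappears once the two exponents may differ. With absolute constants, we obtain (Theorems 3.1 and 4.1)
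$$
\Lambda_N(\alpha;\infty,\infty)\asymp\frac{N^{2\alpha}-1}{\alpha(1-2\alpha)},\qquad
\sum_{|k|\le n}|\lambda_k|\le\frac{C}{(1-2\alpha)^2}.
$$
It also follows that the interpolants converge in $L_q$, for all continuous functions and all $\alpha$-grids, exactly when $q<1/(2\alpha)$.

Our error bounds in Section 3.3 follow Kolomoitsev's treatment of sampling operators in Banach lattices [8], which builds on [9]. There the samples are encoded as a step function, and bounds for Steklov averages take the place of translation invariance. We too use step functions and Steklov averages, both for the samples and for the perturbations $s_k$. The Steklov average of the perturbations generates a weight. We then estimate Steklov averages between two different weighted lattices, instead of estimating each $l_k$ separately. Stability of the sampling operator is a hypothesis in the general theorems of [8]; here it is the main thing to be proved.

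Other ingredients are also borrowed. The link between Kadec-type theorems and Helson–Szegő weights [6] comes from [7], and was used for polynomials in [13]. The proof of Lemma 2.4(ii) is a standard proof of Kolmogorov's weak-type inequality. Sparse domination and its use in two-weight estimates are taken from [10, 11, 12].

Section 2 constructs the weight and estimates its averages. Interpolation is studied in Section 3 and quadrature in Section 4.

The constants $c,C>0$, and those implicit in $\asymp$ and $O$, never depend on $N$ or on the grid. They may depend on $\alpha$ and on the exponents, unless they are called absolute.

## 2. Notation and auxiliary results

### 2.1. Step functions, Steklov averages, and maximal functions

Norms and integrals without a specified domain are taken over $\mathbb T=[-\pi,\pi)$, and functions on $\mathbb T$ are extended periodically. Sums and products in $k$ run over $|k|\le n$. We write
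$$
d(t)=\operatorname{dist}(t,2\pi\mathbb Z),\qquad \rho(t)=h+d(t),\qquad J_k=\big[(k-\tfrac12)h,(k+\tfrac12)h\big).
$$
Then $x_k\in J_k$, and the step function $f_{\mathcal X}=\sum_kf(x_k)\chi_{J_k}$ satisfies $\|f_{\mathcal X}\|_p=\|f\|_{\ell_p(\mathcal X)}$. The Steklov average and the conjugate function are
$$
A_tf(x)=\frac1t\int_{x-t/2}^{x+t/2}f(y)\,dy,\qquad
\widetilde f(x)=\frac1{2\pi}\,\mathrm{p.v.}\!\int f(y)\cot\frac{x-y}2\,dy .
$$

For an interval $I\subset\mathbb R$, let
$$
\langle f\rangle_{r,I}=|I|^{-1/r}\|f\|_{L_r(I)},\qquad M_rf(x)=\sup_{I\ni x}\langle f\rangle_{r,I}.
$$
The Hardy–Littlewood theorem and Kolmogorov's inequality give
$$
\|M_rf\|_p\le\Big(\frac{Cp}{p-r}\Big)^{1/r}\|f\|_p,\qquad 1\le r<p<\infty, \tag{2.1}
$$
with an absolute constant $C$, and
$$
\|M_rf\|_{\theta r}\le C_\theta\|f\|_r,\qquad 0<\theta<1,\quad 1\le r\le\infty. \tag{2.2}
$$

We use the following sparse domination theorem for the Hilbert transform $H$ on $\mathbb R$ (see [12, Theorem 3.1] and [10]). For every compactly supported $u\in L_1(\mathbb R)$, there are a countable family $\mathcal S$ of intervals and pairwise disjoint sets $E_I\subset I$ with $|E_I|\ge c|I|$ such that $|Hu|\le C\sum_{I\in\mathcal S}\langle u\rangle_{1,I}\chi_I$ a.e. The constants are absolute.

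**Lemma 2.1.** *For $u\in L_1(\mathbb T)$, there are a countable family $\mathcal S$ of intervals $I\subset[-2\pi,2\pi]$ with $|I|\le\pi$, and pairwise disjoint sets $E_I\subset I$ with $|E_I|\ge c|I|$, such that*
$$
|\widetilde u|\le C\|u\|_1+C\sum_{I\in\mathcal S}\langle u\rangle_{1,I}\chi_I\quad\text{a.e. on }[-\pi,\pi].
$$
*The constants are absolute.*

*Proof.* On $[-\pi,\pi]$ we have $\widetilde u=H(u\chi_{[-2\pi,2\pi]})+O(\|u\|_1)$. Apply the quoted theorem and discard the intervals that miss $[-\pi,\pi]$. Since the sets $E_I$ are disjoint, for each $j\ge0$ at most $C$ of the remaining intervals satisfy $2^j\pi<|I|\le2^{j+1}\pi$. Each of these contributes at most $C2^{-j}\|u\|_1$. ∎

We denote the Poisson kernel by
$$
P_t(y)=\frac1{2\pi}\frac{\sinh t}{\cosh t-\cos y}=\frac1\pi\sum_{j\in\mathbb Z}\frac{t}{t^2+(y-2\pi j)^2}.
$$
The second expression shows that, with absolute constants,
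$$
A_tf\le C\,P_t*f\quad(f\ge0),\qquad P_t(y)\asymp P_t(y')\quad(|y-y'|\le h\le t). \tag{2.3}
$$

### 2.2. The weight generated by the grid

Put
$$
g(t)=\log|2\sin(t/2)|,\qquad G=A_hg,\qquad D(t)=G(t+h/2)-G(t-h/2),
$$
and $\eta(t)=h^2/\rho(t)^2$.

**Lemma 2.2.** *For $|s|\le1/2$, with absolute constants,*
$$
G(t)=\log\rho(t)+O(1),\qquad D(t)=O(1), \tag{2.4}
$$
$$
g(t)=G(t)+\log\min(1,d(t)/h)+O(\eta(t)), \tag{2.5}
$$
$$
G(t-sh)-G(t)=-sD(t)+O(\eta(t)), \tag{2.6}
$$
$$
D(t)=hg'(t-sh)+O(\eta(t))\quad\text{if } d(t)\ge2h. \tag{2.7}
$$

*Proof.* We have $g=\log d+O(1)$, and averaging gives (2.4). If $d(t)<2h$, then $\eta(t)\asymp1$, so (2.5) and (2.6) follow from (2.4).

If $d(t)\ge2h$, then $|g''|\le C\rho(t)^{-2}$ on $[t-h,t+h]$. Formulas (2.5)–(2.7) involve $g$ only on this interval, and they hold without remainder when $g$ is replaced by an affine function. Taylor's formula finishes the proof. ∎

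The nodal function of $\mathcal X$ and the fundamental polynomials are
$$
S(x)=\prod_k2\sin\frac{x-x_k}2,\qquad l_k(x)=\frac{S(x)}{2S'(x_k)\sin\frac{x-x_k}2}. \tag{2.8}
$$
We define
$$
\sigma=A_h\Big(\sum_ks_k\chi_{J_k}\Big),\qquad w=e^{-\pi\widetilde\sigma},\qquad v=\sum_k\frac{\chi_{J_k}}{h|S'(x_k)|}.
$$
Note that $|\sigma|\le\alpha$ and $|\sigma'|\le2\alpha/h$. Since $g'(t)=\frac12\cot(t/2)$,
$$
\pi\,\widetilde{A_h\chi_{J_k}}(x)=D(x-kh). \tag{2.9}
$$
Summation by parts therefore gives
$$
\log w(x)=-\sum_ks_kD(x-kh)=-\sum_k(s_{k+1}-s_k)\,G\big(x-(k+\tfrac12)h\big). \tag{2.10}
$$

**Lemma 2.3.** *Let $\delta_k=h^{-1}\min(h,\,x_{k+1}-x_k,\,x_k-x_{k-1})$, so that $1-2\alpha\le\delta_k\le1$. Then, with absolute constants,*
$$
|S(x)|\asymp w(x)\prod_k\min\Big(1,\frac{d(x-x_k)}h\Big),\qquad h|S'(x_k)|\asymp\delta_k\,w(x_k). \tag{2.11}
$$

*Proof.* We have $\sum_k\eta(x-x_k)\asymp\sum_k\eta(x-kh)\le C$ and $\sum_kG(x-kh)=h^{-1}\int g=0$. Thus (2.6) and (2.10) imply
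$$
\sum_kG(x-x_k)=\log w(x)+O(1).
$$
As $\log|S(x)|=\sum_kg(x-x_k)$, the first relation follows from (2.5).

Divide it by $|x-x_k|$ and let $x\to x_k$. Only the neighbours $x_{k\pm1}$ can lie within distance $h$ of $x_k$, and one of them is at distance at least $h/2$. This gives the second relation. ∎

### 2.3. Steklov averages in the weighted spaces

Consider
$$
F(x+it)=\exp\big(i\pi\,P_t*(\sigma+i\widetilde\sigma)(x)\big),\qquad w_t(x)=|F(x+it)|=\exp(P_t*\log w)(x).
$$
Real powers of $F$ are defined by multiplying the exponent. They are periodic, bounded and analytic in the upper half-plane, and continuous up to the boundary. We have $|F|=w$ on $\mathbb R$ and
$$
|\arg F|\le\pi\alpha .
$$
The Fourier series of $\widetilde\sigma$ shows that $|F(i\infty)|=1$ and that $w_t\asymp1$ for $t\ge1$.

**Lemma 2.4.** *Let $I$ be an interval with centre $x$ and length $t\ge h$, and let $R=t/h$. Then, with absolute constants:*

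(i) *$(w(y)/w_t(x))^{\pm1}\le CR^{2\alpha}$ for $y\in I$;*

(ii) *$|\{y\in I:(w(y)/w_t(x))^{\pm1}\ge\tau\}|\le C\tau^{-1/(2\alpha)}|I|$ for $\tau>0$;*

(iii) *$A_tw(x)\le\dfrac{C\,w_t(x)}{1-2\alpha}$ and $A_tv(x)\le\dfrac{C}{(1-2\alpha)\,w_t(x)}$.*

*Proof.* The functions $\Phi=F^{\pm1/(2\alpha)}$ have nonnegative real part.

**(i)** The Schwarz–Pick lemma gives $|\Phi'(\zeta)|\le\operatorname{Re}\Phi(\zeta)/\operatorname{Im}\zeta$. Hence $|F'/F|\le2\alpha/\operatorname{Im}\zeta$. Integrating from $y+ih$ to $y+it$ and then to $x+it$, we get
$$
|\log w_h(y)-\log w_t(x)|\le2\alpha\log R+\alpha .
$$
By the Cauchy–Riemann equations, $|\partial_\tau\log w_\tau|=\pi|P_\tau*\sigma'|\le2\pi\alpha/h$. Thus $|\log w(y)-\log w_h(y)|\le2\pi\alpha$, and (i) follows.

**(ii)** For $\mu>0$, the bounded harmonic function $\operatorname{Re}\frac{\Phi}{\Phi+\mu}$ is nonnegative, and it is at least $1/2$ where $|\Phi|\ge\mu$. Its value at $x+it$ is at most $|\Phi(x+it)|/\mu$. By (2.3),
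$$
|\{y\in I:|\Phi(y)|\ge\mu\}|\le C|I|\,|\Phi(x+it)|/\mu .
$$
Take $\mu=\tau^{1/(2\alpha)}|\Phi(x+it)|$.

**(iii)** The first bound follows from (2.3), because $w\le\operatorname{Re}F/\cos\pi\alpha$ on $\mathbb R$ and $\cos\pi\alpha\ge1-2\alpha$.

For the second, consider $\cos(N\zeta/2)/S(\zeta)$. This function is $2\pi$-periodic, real on $\mathbb R$, and bounded as $|\operatorname{Im}\zeta|\to\infty$. Its residues $(-1)^k\cos(\pi s_k)/S'(x_k)$ all have the same sign. Liouville's theorem gives
$$
\frac{\cos(N\zeta/2)}{S(\zeta)}=c_0\pm\frac12\sum_k\frac{\cos\pi s_k}{|S'(x_k)|}\cot\frac{\zeta-x_k}2,\qquad c_0\in\mathbb R .
$$
We take imaginary parts at $\zeta=x+it$ and use the identities
$$
\operatorname{Im}\cot\frac{y+it}2=-2\pi P_t(y),\qquad \log\Big|2\sin\frac{y+it}2\Big|=\frac t2+P_t*g(y).
$$
This yields
$$
\pi\cos(\pi\alpha)\sum_k\frac{P_t(x-x_k)}{|S'(x_k)|}\le\frac{e^{Nt/2}}{|S(x+it)|}=\exp\big(-P_t*\log|S|(x)\big).
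$$
By (2.11), the integral of $\big|\log|S|-\log w\big|$ over each $J_k$ is at most $Ch$. In view of (2.3), the right-hand side is therefore at most $C/w_t(x)$. Again by (2.3), the sum on the left is at least $cP_t*v(x)\ge cA_tv(x)$. ∎

By part (i), $w(y)\asymp w(y')$ for $|y-y'|\le2h$, with absolute constants. Together with (2.11), this gives
$$
\frac cw\le v\le\frac C{(1-2\alpha)w}. \tag{2.12}
$$
Integrating the distribution function in (ii) up to the bound in (i), we obtain, for $1\le r<\infty$,
$$
\langle w^{\pm1}\rangle_{r,I}\le w_t(x)^{\pm1}\Big(1+Cr\int_1^{CR^{2\alpha}}\tau^{r-1-1/(2\alpha)}\,d\tau\Big)^{1/r}. \tag{2.13}
$$

For $1\le a,b\le\infty$, set
$$
B_{a,b}(t)=\sup_{|I|=t}\langle w\rangle_{a,I}\langle v\rangle_{b,I},\qquad B_{a,b}=\sup_{h\le t\le8\pi}B_{a,b}(t).
$$
Estimates (2.12), (2.13) and Lemma 2.4(i), (iii) imply
$$
B_{a,b}(t)\le C\gamma_a(t/h)\gamma_b(t/h)\quad(t\ge h),\qquad B_{1,1}\le\frac{C}{(1-2\alpha)^2}, \tag{2.14}
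$$
where the second constant is absolute.

The next lemma is a two-space counterpart of Assumption A in [8], which requires Steklov averages to be uniformly bounded on a single lattice.

**Lemma 2.5.** *Let $h\le t\le4\pi$ and $f,\psi\ge0$. Then, with absolute constants,*
$$
\int w\,A_t(vf)\,\psi\le CB_{a,b}(2t)\int M_{b'}f\;M_{a'}\psi,\qquad 1\le a,b\le\infty, \tag{2.15}
$$
$$
\|w\,A_t(vf)\|_q\le CB_{q,p'}(2t)\,\|f\|_p,\qquad 1\le q\le p\le\infty. \tag{2.16}
$$

*Proof.* Cover $[-\pi,\pi)$ by $\lceil2\pi/t\rceil$ adjacent intervals $I_i$ of length $t$, and let $2I_i$ be their concentric doubles. By Hölder's inequality,
$$
\int w\,A_t(vf)\,\psi\le4\sum_it\,\langle vf\rangle_{1,2I_i}\langle w\psi\rangle_{1,2I_i}
\le4B_{a,b}(2t)\sum_it\,\langle f\rangle_{b',2I_i}\langle\psi\rangle_{a',2I_i}.
$$
The $i$th term of the last sum is at most $\int_{I_i}M_{b'}f\,M_{a'}\psi$. This gives (2.15).

Now take $a=q$ and $b=p'$. We have $1/p+1/q'\le1$ and $\sum_it\le6\pi$, and the intervals $2I_i$ have bounded overlap modulo $2\pi$. Hence the last sum is at most $C\|f\|_p\|\psi\|_{q'}$, and (2.16) follows by duality. ∎

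## 3. Main results for interpolation

Let $t_j=2^jh$, and let $\nu$ be the least integer with $t_\nu\ge2\pi$. Thus $N\le2^\nu<2N$. By (2.8) and (2.11),
$$
|l_k(x)|\le\frac{Cw(x)}{|S'(x_k)|\rho(x-x_k)}\le Cw(x)\int_{J_k}\frac{v(y)\,dy}{\rho(x-y)} .
$$
Splitting the circle dyadically around $x$, we find, with an absolute constant,
$$
|L_{\mathcal X}f(x)|\le Cw(x)\sum_{j=0}^{\nu}A_{t_j}(v|f_{\mathcal X}|)(x). \tag{3.1}
$$

The lower bounds in this section come from the grid $\mathcal X^*$ with $s_k=\alpha$ for $1\le k\le n$ and $s_k=-\alpha$ for $-n\le k\le0$. By (2.10) and (2.4), its weight satisfies, with absolute constants,
$$
w(x)\asymp\Big(\frac{\rho(x-\pi)}{\rho(x)}\Big)^{2\alpha}. \tag{3.2}
$$

### 3.1. Estimates of the Lebesgue constants

The first theorem proves (C1) and shows that it is sharp in both $N$ and $\alpha$.

**Theorem 3.1.** *For all odd $N\ge3$ and $0<\alpha<1/2$,*
$$
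\Lambda_N(\alpha;\infty,\infty)\asymp\frac{N^{2\alpha}-1}{\alpha(1-2\alpha)},
$$
*with absolute constants.*

*Proof.* Lemma 2.4(i), (iii) gives $w(x)A_{t_j}v(x)\le C2^{2\alpha j}/(1-2\alpha)$. Uniformly in $\alpha$,
$$
\sum_{j=0}^{\nu}2^{2\alpha j}\asymp\sum_{k=1}^nk^{2\alpha-1}\asymp\int_1^N\tau^{2\alpha-1}d\tau=\frac{N^{2\alpha}-1}{2\alpha}. \tag{3.3}
$$
So the upper bound follows from (3.1).

For the lower bound, take $\mathcal X^*$. The point $h/2$ is at distance at least $h/2$ from all nodes. Hence $|S(h/2)|\asymp N^{2\alpha}$, and (2.8), (2.11), (3.2) yield
$$
|l_k(h/2)|\ge c\,\delta_k^{-1}N^{2\alpha}k^{2\alpha-1}(n+1-k)^{-2\alpha},\qquad1\le k\le n.
$$
The right-hand side is at least $ck^{2\alpha-1}$. By (3.3), this suffices if $\alpha\le1/4$.

If $\alpha>1/4$, we use $k^{2\alpha-1}\ge N^{2\alpha-1}$ and $\delta_n=1-2\alpha$ to get
$$
\sum_{k=1}^n|l_k(h/2)|\ge cN^{4\alpha-1}\Big(\frac1{1-2\alpha}+\sum_{j=1}^nj^{-2\alpha}\Big)
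\ge cN^{4\alpha-1}\frac{(n+1)^{1-2\alpha}}{1-2\alpha}\ge\frac{cN^{2\alpha}}{1-2\alpha}.
$$
This completes the proof. ∎

### 3.2. MZ-type inequalities with two exponents

**Theorem 3.2.** *Let $0<\alpha<1/2$ and $1\le q\le p\le\infty$. If $p=q$ and $2\alpha=\min(1/p,1/p')$, then*
$$
\Lambda_N(\alpha;p,p)\asymp\log N .
$$
*In all other cases,*
$$
\Lambda_N(\alpha;p,q)\asymp\gamma_q(N)\gamma_{p'}(N).
$$
*The constants depend only on $\alpha$, $p$, and $q$.*

In particular, $\Lambda_N(\alpha;2,2)$ has order $1$, $\log N$, or $N^{4\alpha-1}$ according as $\alpha<1/4$, $\alpha=1/4$, or $\alpha>1/4$. This contains (C3).

Estimate (3.1) ignores cancellation and loses a logarithm in the cases where $\Lambda_N$ is bounded. The following proposition removes this loss.

**Proposition 3.1.** *For every $\alpha$-grid, all $1\le a,b\le\infty$, and all $\psi\ge0$,*
$$
\int|L_{\mathcal X}f|\,\psi\le CB_{a,b}\int M_{b'}f_{\mathcal X}\;M_{a'}\psi, \tag{3.4}
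$$
*with an absolute constant $C$.*

*Proof.* Put
$$
u_k=\frac{f(x_k)e^{-ix_k/2}}{hS'(x_k)},\qquad u=\sum_ku_k\chi_{J_k},
$$
so that $|u|=v|f_{\mathcal X}|$. The identity $1/\sin(t/2)=e^{it/2}(\cot(t/2)-i)$ and (2.8) give
$$
L_{\mathcal X}f(x)=S(x)e^{ix/2}\sum_ku_k\big(hg'(x-x_k)-ih/2\big).
$$
We claim that
$$
|S(x)|\,\big|hg'(x-x_k)-D(x-kh)\big|\le Cw(x)\,\eta(x-kh).
$$
If $d(x-kh)\ge2h$, this follows from (2.7) and $|S|\le Cw$. Otherwise $\eta(x-kh)\asymp1$, and we use $D=O(1)$, $|g'|\le C/d$, and the bound $|S(x)|\le Cw(x)\min(1,d(x-x_k)/h)$ from (2.11).

By (2.9), $\sum_ku_kD(x-kh)=\pi\widetilde{A_hu}(x)$. Consequently,
$$
|L_{\mathcal X}f(x)|\le Cw(x)\Big(|\widetilde{A_hu}(x)|+\int\Big(1+\frac h{\rho(x-y)^2}\Big)|u(y)|\,dy\Big).
$$
Since $\|u\|_1\le CA_{t_\nu}|u|$ everywhere, a dyadic splitting gives
$$
|L_{\mathcal X}f|\le Cw\Big(|\widetilde{A_hu}|+A_{t_\nu}|u|+\sum_{j=0}^{\nu}2^{-j}A_{t_j}|u|\Big). \tag{3.5}
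$$

The last two terms obey (3.4) by (2.15). To the first we apply Lemma 2.1. The resulting term $\|A_hu\|_1$ is again at most $CA_{t_\nu}|u|$. It remains to estimate
$$
\sum_{I\in\mathcal S}|I|\,\langle A_hu\rangle_{1,I}\langle w\psi\rangle_{1,I}.
$$
Let $I^*$ be the interval concentric with $I$ of length $|I|+h$. Then
$$
\langle A_hu\rangle_{1,I}\le\frac1{\max(|I|,h)}\int_{I^*}|u|\le2\langle v\rangle_{b,I^*}\langle f_{\mathcal X}\rangle_{b',I^*}.
$$
Also $\langle w\rangle_{a,I}\le C\langle w\rangle_{a,I^*}$. This is clear if $|I|\ge h$, and otherwise all values of $w$ on $I^*$ are comparable. By Hölder's inequality, the term indexed by $I$ is therefore at most
$$
CB_{a,b}\,|I|\,\langle f_{\mathcal X}\rangle_{b',I^*}\langle\psi\rangle_{a',I}\le CB_{a,b}\int_{E_I}M_{b'}f_{\mathcal X}\;M_{a'}\psi .
$$
The sets $E_I$ are disjoint subsets of $[-2\pi,2\pi]$, so summation proves (3.4). ∎

*Proof of Theorem 3.2.* We first prove the upper bounds, in four cases.

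**Case 1: $2\alpha>\min(1/q,1/p')$.** By (3.1), (2.16), and (2.14),
$$
\Lambda_N(\alpha;p,q)\le C\sum_{j=0}^{\nu}\gamma_q(2^j)\gamma_{p'}(2^j)\le C\gamma_q(N)\gamma_{p'}(N),
$$
because one factor grows geometrically and the other is nondecreasing. This case includes $p=q=1$ and $p=q=\infty$.

**Case 2: $q<p$.** Use (3.4) with $a=q$ and $b=p'$. Put $\theta=1/p+1/q'<1$. If $\theta>0$, Hölder's inequality and (2.2) give
$$
\int M_pf_{\mathcal X}\,M_{q'}\psi\le\|M_pf_{\mathcal X}\|_{\theta p}\|M_{q'}\psi\|_{\theta q'}\le C\|f_{\mathcal X}\|_p\|\psi\|_{q'} .
$$
If $\theta=0$, then $p=q'=\infty$ and the final bound is trivial. By duality and (2.14),
$$
\Lambda_N(\alpha;p,q)\le CB_{q,p'}\le C\gamma_q(N)\gamma_{p'}(N).
$$

**Case 3: $p=q$, $2\alpha\le\min(1/p,1/p')$, and $(p,\alpha)\ne(2,1/4)$.** Here $1<p<\infty$. For $a>p$ and $b>p'$, estimates (3.4) and (2.1) give
$$
\|L_{\mathcal X}f\|_p\le CB_{a,b}\,(p-b')^{-1/b'}(p'-a')^{-1/a'}\|f\|_{\ell_p(\mathcal X)}, \tag{3.6}
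$$
with $C$ independent of $a$ and $b$.

If $2\alpha<\min(1/p,1/p')$, we fix such $a,b$ below $1/(2\alpha)$. Then $B_{a,b}\le C$.

If $2\alpha=1/p<1/p'$, we fix $b\in(p',p)$ and take $a=p+1/\log N$. The integral in (2.13) with $r=a$ and $R\le4N$ is $O(\log N)$. Thus $B_{a,b}\le C(\log N)^{1/a}$. Since $p'-a'\asymp1/\log N$, the constant in (3.6) is $O(\log N)$.

If $2\alpha=1/p'<1/p$, the same argument applies with a fixed $a\in(p,p')$ and $b=p'+1/\log N$.

**Case 4: $p=q=2$ and $\alpha=1/4$.** By (2.16) and (2.14), the last two terms in (3.5) contribute at most $C\log N\,\|f_{\mathcal X}\|_2$. For the first term we use an argument of Helson–Szegő type.

Let $\varepsilon=1/\log N$ and $\Psi=F^{2-2\varepsilon}$. Lemma 2.4(i) with $t=2\pi$ gives $|\log w|\le C\log N$. Hence, on $\mathbb R$,
$$
|\Psi|\asymp w^2,\qquad\operatorname{Re}\Psi\ge\sin(\pi\varepsilon/2)|\Psi|\ge\varepsilon|\Psi|.
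$$
Let $\varphi$ be the real or imaginary part of $A_hu$. The mean value property gives
$$
\Big|\int(\varphi+i\widetilde\varphi)^2\Psi\Big|\le\|\varphi\|_1^2 .
$$
Taking real parts, we obtain
$$
\varepsilon\int\widetilde\varphi^{\,2}|\Psi|\le\int\big(\varphi^2+2|\varphi\widetilde\varphi|\big)|\Psi|+\|\varphi\|_1^2 .
$$
By the Cauchy–Schwarz inequality, it follows that
$$
\|w\widetilde\varphi\|_2\le C\big(\varepsilon^{-1}\|w\varphi\|_2+\varepsilon^{-1/2}\|\varphi\|_1\big).
$$
Now (2.12) gives $w|\varphi|\le CA_h|f_{\mathcal X}|$. Also, (2.12) and (2.13) with $t=2\pi$ give
$$
\|\varphi\|_1\le\|v\|_2\|f_{\mathcal X}\|_2\le C\sqrt{\log N}\,\|f_{\mathcal X}\|_2 .
$$
Thus $\|w\widetilde\varphi\|_2\le C\log N\,\|f_{\mathcal X}\|_2$, as required.

**Lower bounds.** Constants are reproduced, so $\Lambda_N(\alpha;p,q)\ge1$ and we may assume that $N$ is large. Take the grid $\mathcal X^*$. Let $f(x_k)=c_k\operatorname{sign}S'(x_k)$ with $c_k\ge0$ for $1\le k\le n$, and let $f$ vanish at the other nodes. For $-\pi\le x\le0$, all terms of $L_{\mathcal X^*}f(x)$ have the same sign. By (2.11),
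$$
|L_{\mathcal X^*}f(x)|\ge c|S(x)|\sum_{k=1}^n\frac{hc_k}{w(x_k)\rho(x-x_k)},\qquad-\pi\le x\le0. \tag{3.7}
$$
At least half of each $J_j$ is at distance at least $h/8$ from all nodes, and there $|S|\ge cw$. Both $w$ and $\rho$ vary by a bounded factor on intervals of length $h$. So we may replace $|S|$ by $w$ when bounding norms over unions of the $J_j$ from below.

First choose $c_k$ supported on $n/2\le k\le n$ and extremal for Hölder's inequality. Since $\rho\le C$, estimates (3.7) and (3.2) yield
$$
\Lambda_N(\alpha;p,q)\ge c\,\|w\|_{L_q(-\pi,-h/2)}\Big(h\sum_{n/2\le k\le n}w(x_k)^{-p'}\Big)^{1/p'}\ge c\,\gamma_q(N)\gamma_{p'}(N),
$$
with a maximum in place of the sum if $p=1$.

Next let $p=q$ and $2\alpha=1/p$. Take $c_k=(kh)^{-1/p}$ for $1\le k\le n/2$, and $c_k=0$ otherwise. Then $\|f\|_{\ell_p(\mathcal X^*)}\asymp(\log N)^{1/p}$. For $-\sqrt h\le x\le0$, the sum in (3.7) is at least
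$$
c\sum_{1\le k\le n/2}\frac h{kh+|x|}\ge c\log N .
$$
On this interval $w\asymp\rho^{-1/p}$, so $\|L_{\mathcal X^*}f\|_p\ge c(\log N)^{1+1/p}$.

Finally let $p=q$ and $2\alpha=1/p'$. Take $c_k=(\pi-kh)^{-1/p}$ if $0<\pi-kh\le\sqrt h$, and $c_k=0$ otherwise. Again $\|f\|_{\ell_p(\mathcal X^*)}\asymp(\log N)^{1/p}$. For $x=-\pi+y$ with $\sqrt h\le y\le1$, the sum in (3.7) is at least $cy^{-1}\log N$. Since $w(x)/y\asymp y^{-1/p}$, we again get $\|L_{\mathcal X^*}f\|_p\ge c(\log N)^{1+1/p}$.

In both critical cases, therefore, $\Lambda_N(\alpha;p,p)\ge c\log N$. ∎

Proposition 3.1 also applies outside the Lebesgue scale.

**Corollary 3.1.** *Let $X\hookrightarrow Y$ be Banach function lattices on $\mathbb T$ with the Fatou property. Suppose that, for some $r>1/(1-2\alpha)$, the operator $M_r$ is bounded on $X$ and on the associate space $Y'$. Then $\|L_{\mathcal X}f\|_Y\le C\|f_{\mathcal X}\|_X$ for all $\alpha$-grids.*

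*Proof.* Use (3.4) with $a=b=r'<1/(2\alpha)$, so that $B_{a,b}\le C$. The integral on the right is at most $\|M_rf_{\mathcal X}\|_Y\|M_r\psi\|_{Y'}\le C\|f_{\mathcal X}\|_X\|\psi\|_{Y'}$. Take the supremum over $\|\psi\|_{Y'}\le1$. ∎

### 3.3. Estimates in terms of the semi-discrete modulus of smoothness

In this subsection functions are finite and defined at every point, and for $p=\infty$ they are assumed continuous. Following [8, 9], for $m\in\mathbb N$ we set
$$
\Omega_m(f,\mathcal X)_p=\omega_{2m}(f,h)_p+\|(\mathrm{Id}-A_h)^mf\|_{\ell_p(\mathcal X)},
$$
where $\omega_{2m}$ is the usual modulus of smoothness. We need the standard estimate
$$
\|(\mathrm{Id}-A_h)^mf\|_p\le C\omega_{2m}(f,h)_p. \tag{3.8}
$$
It follows from $\|\varphi-A_h\varphi\|_p\le h^2\|\varphi''\|_p$ and the equivalence of the modulus with the $K$-functional [5, Ch. 6]. In particular, $\Omega_m(f,\mathcal X)_\infty\le C\omega_{2m}(f,h)_\infty$.

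**Theorem 3.3.** *Let $1\le q\le p\le\infty$ and $m\in\mathbb N$. For every $\alpha$-grid and every $f\in L_p(\mathbb T)$,*
$$
\|f-L_{\mathcal X}f\|_q\le C\,\Lambda_N(\alpha;p,q)\,\Omega_m(f,\mathcal X)_p,
$$
*where $C$ depends only on $m$.*

*Proof.* Let $T$ be a trigonometric polynomial of degree $n$ of best approximation to $f$ in $L_p$. Jackson's theorem gives $\|f-T\|_p\le C\omega_{2m}(f,h)_p$. Since $f-L_{\mathcal X}f=(f-T)-L_{\mathcal X}(f-T)$, it suffices to show that $\|f-T\|_{\ell_p(\mathcal X)}\le C\Omega_m(f,\mathcal X)_p$. We argue as in [8, Lemma 3.2].

The intervals $[x_k-h/2,x_k+h/2]$ have bounded overlap, so $\|A_h\varphi\|_{\ell_p(\mathcal X)}\le C\|\varphi\|_p$. For a polynomial $U$ of degree $n$, the bound $|U(x_k)|\le h^{-1}\int_{J_k}|U|+\int_{J_k}|U'|$ and Bernstein's inequality give $\|U\|_{\ell_p(\mathcal X)}\le C\|U\|_p$.

Put $V=(\mathrm{Id}-A_h)^m$ and write
$$
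f-T=Vf+(\mathrm{Id}-V)(f-T)-VT .
$$
The operator $\mathrm{Id}-V$ contains the factor $A_h$. Hence
$$
\|f-T\|_{\ell_p(\mathcal X)}\le\|Vf\|_{\ell_p(\mathcal X)}+C\|f-T\|_p+C\|VT\|_p .
$$
Finally, $\|VT\|_p\le\|Vf\|_p+C\|f-T\|_p$, and (3.8) applies. ∎

Below, "for all $\alpha$-grids" means for every choice of one $\alpha$-grid for each $N$, with limits taken as $N\to\infty$.

**Corollary 3.2.** (i) *If $f$ is continuous and $\omega_{2m}(f,t)_\infty=O(t^\beta)$, then $\|f-L_{\mathcal X}f\|_\infty=O(N^{2\alpha-\beta})$ for all $\alpha$-grids. If $0<\beta<2\alpha$, there is $f\in\operatorname{Lip}\beta$ for which $\|L_{\mathcal X^*}f\|_\infty$ is unbounded.*

(ii) *If $1\le q<1/(2\alpha)$, then $\|f-L_{\mathcal X}f\|_q\to0$ for all $\alpha$-grids and every Riemann integrable $f$. If $q\ge1/(2\alpha)$, there is a continuous $f$ for which $\|L_{\mathcal X^*}f\|_q$ is unbounded.*

*Proof.* **(i)** The estimate follows from Theorems 3.1 and 3.3. A piecewise linear function with values $\pm1$ at the nodes has norm at most $CN^\beta$ in $\operatorname{Lip}\beta$. So the norm of $L_{\mathcal X^*}:\operatorname{Lip}\beta\to C(\mathbb T)$ is at least $cN^{2\alpha-\beta}$, and the Banach–Steinhaus theorem applies.

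**(ii)** If $q<1/(2\alpha)$, choose a finite $p>q$ with $p'<1/(2\alpha)$. Then $\Lambda_N(\alpha;p,q)\le C$. For Riemann integrable $f$, we have $\omega_2(f,h)_p\to0$ and
$$
\|f-A_hf\|_{\ell_p(\mathcal X)}^p\le h\sum_k\big(\operatorname{osc}_{[(k-1)h,(k+1)h]}f\big)^p\to0 .
$$
Theorem 3.3 gives the convergence. If $q\ge1/(2\alpha)$, the proof of Theorem 3.2 shows that the norm of $L_{\mathcal X^*}:C(\mathbb T)\to L_q$ is at least $c\gamma_q(N)\to\infty$. ∎

## 4. Main results for quadrature

### 4.1. Estimates of the weights

**Theorem 4.1.** *For every $\alpha$-grid,*
$$
\sum_k|\lambda_k|\le\frac C{(1-2\alpha)^2}, \tag{4.1}
$$
*with an absolute constant $C$. Moreover, for $1\le r\le\infty$,*
$$
\sup_{\mathcal X}\Big(h\sum_k|\lambda_k/h|^r\Big)^{1/r}\asymp\gamma_r(N), \tag{4.2}
$$
*where the supremum is over all $\alpha$-grids and the constants depend only on $\alpha$ and $r$. For $r=\infty$ this reads $\sup_{\mathcal X}\max_k|\lambda_k|\asymp N^{2\alpha-1}$.*

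*Proof.* Take $f(x_k)=\operatorname{sign}\lambda_k$, $\psi=1$, and $a=b=1$ in (3.4). Then
$$
\sum_k|\lambda_k|\le\|L_{\mathcal X}f\|_1\le CB_{1,1},
$$
and (4.1) follows from (2.14).

By duality, the left-hand side of (4.2) is at most $\Lambda_N(\alpha;r',1)$. Since $\gamma_1=1$, Theorem 3.2 gives the upper bound in (4.2).

For the lower bound we may assume that $N$ is large, because $\sum_k\lambda_k=2\pi$. We construct two grids and show that one of them has large weights.

Let $\mathcal Y=(x_k)$ be given by $s_k=0$ for $|k|\le n/2$ and $s_k=\alpha\operatorname{sign}k$ for $n/2<|k|\le n$. Let $S$ and $w$ correspond to $\mathcal Y$. By (2.10) and (2.4),
$$
w\asymp1\ \text{ on }[-1,1],\qquad w(x)\asymp\rho(x-\pi)^{2\alpha}\ \text{ on }[2,\pi].
$$
Fix a nonzero $\psi\in C^\infty(\mathbb T)$ with $\psi\ge0$ and support in $[-1/2,1/2]$. Put $T=L_{\mathcal Y}\psi$. The $n$th Fourier sum of $\psi$ approximates it in $C^1$ with error $O(N^{-4})$. Theorem 3.1 and Bernstein's inequality therefore give
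$$
\|T-\psi\|_{C^1}\le CN^{-2}. \tag{4.3}
$$

For $\varepsilon>0$, consider
$$
S_1(x)=S(x)+\varepsilon\cos(x/2)\,T(x).
$$
This real function vanishes at the nodes $x_k\in\mathbb T$ with $|x_k|>1/2$. If $|x_k|\le1/2$, then $x_k=kh$. In that case $S$ has opposite signs at the points $(k\pm\alpha)h$, and $|S|\ge c$ there by (2.11). Fix $\varepsilon$, independently of $N$, so small that $S_1$ has the same signs as $S$ at these points. Then $S_1$ has a zero in $((k-\alpha)h,(k+\alpha)h)$.

We have found $N$ zeros of $S_1$ in $\mathbb T$, and they form an $\alpha$-grid $\mathcal Y_1$. Since $e^{iNx/2}S_1(x)$ is a nonzero polynomial in $e^{ix}$ of degree at most $N$, the function $S_1$ is a constant multiple of the nodal function of $\mathcal Y_1$.

Each node $x_k\in[2,\pi)$ belongs to both grids. By (2.8),
$$
\lambda_k(\mathcal Y_1)S_1'(x_k)-\lambda_k(\mathcal Y)S'(x_k)=\varepsilon\int\frac{\cos(x/2)\,T(x)}{2\sin\frac{x-x_k}2}\,dx .
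$$
The function $T-\psi$ vanishes at $x_k$. By (4.3), replacing $T$ with $\psi$ changes the integral by $O(N^{-2})$. After this replacement the integrand has constant sign, and the modulus of the integral is at least $c$.

On the other hand, (2.11) and (4.3) give $|S'(x_k)|+|S_1'(x_k)|\le Cw(x_k)/h$. Hence
$$
|\lambda_k(\mathcal Y)|+|\lambda_k(\mathcal Y_1)|\ge ch\,\rho(x_k-\pi)^{-2\alpha},\qquad x_k\in[2,\pi).
$$
Taking $\ell_r$-norms proves the lower bound in (4.2) for at least one of the two grids. ∎

### 4.2. Convergence and examples

The following corollary, together with (4.1), proves (C2). We keep the conventions of Section 3.3.

**Corollary 4.1.** *Let $0<\alpha<1/2$. For all $\alpha$-grids and every Riemann integrable $f$, we have $Q_{\mathcal X}f\to\int f$. Moreover, for $1\le p\le\infty$, $m\in\mathbb N$, and $f\in L_p(\mathbb T)$,*
$$
\Big|\int f-Q_{\mathcal X}f\Big|\le C\gamma_{p'}(N)\,\Omega_m(f,\mathcal X)_p, \tag{4.4}
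$$
*where $C$ depends only on $\alpha$, $p$, and $m$.*

*Proof.* The quadrature error is at most $\|f-L_{\mathcal X}f\|_1$. Apply Corollary 3.2(ii) and Theorems 3.2 and 3.3 with $q=1$. ∎

**Example 4.1.** If $f$ is continuous, then (4.4) with $p=\infty$ gives
$$
\Big|\int f-Q_{\mathcal X}f\Big|\le C\omega_{2m}(f,h)_\infty .
$$
On Hölder classes of order $\beta$ the error is thus $O(N^{-\beta})$ for every $\alpha<1/2$, as for the unperturbed trapezoidal rule. The bound that follows from (1.2) is $O(N^{4\alpha-\beta})$.

**Example 4.2.** Let $f$ have bounded variation. Then $\omega_2(f,h)_1\le Ch\operatorname{Var}f$. Also $|f(x_k)-A_hf(x_k)|$ is at most the variation of $f$ on $[x_k-h/2,x_k+h/2]$. Hence $\Omega_1(f,\mathcal X)_1\le Ch\operatorname{Var}f$, and (4.4) with $p=1$ gives the upper bound in
$$
\sup_{\mathcal X}\ \sup_{\operatorname{Var}f\le1}\Big|\int f-Q_{\mathcal X}f\Big|\asymp N^{2\alpha-1}.
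$$
For the lower bound, take $f$ equal to $1/2$ at one node and to $0$ elsewhere, and use (4.2) with $r=\infty$. So on this class the perturbation does slow the convergence, by exactly the factor $N^{2\alpha}$.

## References

1. A. P. Austin, *Some new results on and applications of interpolation in numerical computation*, DPhil thesis, University of Oxford, 2016.
2. A. P. Austin, L. N. Trefethen, *Trigonometric interpolation and quadrature in perturbed points*, SIAM J. Numer. Anal. **55** (2017), 2113–2122.
3. L. Chen, R. Lin, H. Zhang, *The smallest singular value of nonuniform Fourier matrices*, preprint (cited from memory; not used in the proofs).
4. C. K. Chui, L. Zhong, *Polynomial interpolation and Marcinkiewicz–Zygmund inequalities on the unit circle*, J. Math. Anal. Appl. **233** (1999), 387–405.
5. R. A. DeVore, G. G. Lorentz, *Constructive Approximation*, Springer, 1993.
6. H. Helson, G. Szegő, *A problem in prediction theory*, Ann. Mat. Pura Appl. **51** (1960), 107–138.
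7. S. V. Hruščëv, N. K. Nikol'skii, B. S. Pavlov, *Unconditional bases of exponentials and of reproducing kernels*, Lecture Notes in Math. **864**, Springer, 1981, 214–335.
8. Yu. Kolomoitsev, *Approximation by linear sampling operators in Banach spaces*, arXiv:2601.19012.
9. Yu. Kolomoitsev, T. Lomako, *Sharp $L_p$-error estimates for sampling operators*, J. Approx. Theory **294** (2023), 105941.
10. M. T. Lacey, *An elementary proof of the $A_2$ bound*, Israel J. Math. **217** (2017), 181–195.
11. A. K. Lerner, *On an estimate of Calderón–Zygmund operators by dyadic positive operators*, J. Anal. Math. **121** (2013), 141–161.
12. A. K. Lerner, *On pointwise estimates involving sparse operators*, New York J. Math. **22** (2016), 341–349.
13. J. Marzo, K. Seip, *The Kadets 1/4 theorem for polynomials*, Math. Scand. **104** (2009), 311–318.
14. L. N. Trefethen, J. A. C. Weideman, *The exponentially convergent trapezoidal rule*, SIAM Rev. **56** (2014), 385–458.
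15. A. Yu, A. Townsend, *On the stability of unevenly spaced samples for interpolation and quadrature*, BIT Numer. Math. **63** (2023), article 23.
16. A. Zygmund, *Trigonometric Series*, 2nd ed., Cambridge University Press, 1959.
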